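\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\THH}{\operatorname{THH}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\e}{\operatorname{e}\nolimits}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Zp}{\mathbb{Z}_p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Hochschild cohomology of selfinjective algebras over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E40, 16D50, 16W50, 19D55}

\keywords{Hochschild cohomology, selfinjective algebras, Happel's
question, topological Hochschild homology}

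\begin{abstract}
We prove that a nonsemisimple positively graded selfinjective algebra
of characteristic $p$ has nonzero Hochschild cohomology in infinitely
many degrees, provided it lifts to characteristic zero and its Nakayama
automorphism has finite order prime to $p$. Over a finite field, this
answers Happel's question affirmatively for the liftable graded
selfinjective algebras with a semisimple Nakayama automorphism. In any
given dimension, the lifting condition is automatic in all but finitely
many characteristics.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Happel's question (cf.\ \cite{Happel}) asks if a finite dimensional
algebra with only finitely many nonzero Hochschild cohomology groups
must have finite global dimension. Avramov and Iyengar showed in
\cite{Avramov} that this is so for commutative algebras. In general the
answer is no: Buchweitz, Green, Madsen and Solberg found in
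\cite{Buchweitz} a quantum exterior algebra with finite dimensional
Hochschild cohomology. Further selfinjective counterexamples were given
by Bergh and Erdmann, Oppermann, Parker and Snashall, Xu and Zhang, and
Furuya and Hayami (cf.\ \cite{BerghErdmann}, \cite{Oppermann},
\cite{Parker}, \cite{Xu}, \cite{Furuya}).

All these examples depend on a nonzero scalar which is not a root of
unity, and so none of them exists over a finite field. For quantum
complete intersections the reason is known: when the commutators are
roots of unity, the Hochschild cohomology ring is large enough to
support a theory of varieties (cf.\ \cite{BerghOppermann}). A similar
finite generation property gives a positive answer for blocks of group
algebras (cf.\ \cite{Serwene}). Such arguments do not apply to general
selfinjective algebras, whose resolutions may grow exponentially. The
closest result we know without a finiteness assumption is due to Bergh
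and Madsen. In \cite{BerghMadsen} they use graded Cartan determinants to
prove nonvanishing of Hochschild \emph{homology} for several classes of
graded algebras in characteristic zero. This passes to cohomology when
the algebra is symmetric, but the examples above show that it does not
do so in general.

In this paper we show that the failure over finite fields of the known
constructions reflects a general theorem. Let $A$ be a nonsemisimple
positively graded selfinjective algebra of characteristic $p$, which
lifts to characteristic zero. We prove that if the Nakayama automorphism
of $A$ has finite order prime to $p$, then $\HH^n(A)$ is nonzero for
infinitely many $n$. Over a finite field, the condition on the order
holds as soon as the Nakayama automorphism is semisimple. A lift exists
whenever the multiplication table of $A$ is monomial, or $\HH^3(A)=0$,
or $p$ is large compared with the dimension. This is not a complete
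answer for selfinjective algebras over finite fields: we do not treat
algebras without a positive grading, algebras which do not lift, or
Nakayama automorphisms of order divisible by $p$.

As in \cite{BerghErdmann}, we view Hochschild cohomology as homology
twisted by the Nakayama automorphism $\nu$. The identity of the
cohomology ring then becomes a twisted trace. Applying the Frobenius of
topological Hochschild homology $r$ times to this trace forces the
homology twisted by $\nu^{p^r}$ to be nonzero in high degree, and for
infinitely many $r$ this twist is $\nu$ again. The use of a Frobenius
together with a lift goes back to Kaledin's degeneration theorem, and in
the topological form to Mathew's proof of it (cf.\ \cite{Kaledin},
\cite{Mathew}). Our way of iterating the Frobenius is a rational variant
of a descent argument of Tsalidis (cf.\ \cite{Tsalidis}).

\section{The Frobenius map}\label{frobenius}

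We fix a prime $p$ and a complete discrete valuation ring $\cO$, whose
fraction field $K$ has characteristic zero and whose residue field $k$
is perfect of characteristic $p$. Let $L$ be the completion of an
algebraic closure of $K$, and $R$ its valuation ring. In this section
$B$ denotes an associative $\cO$-algebra graded by
$\Gamma = \mathbb{N}^2$, such that $B_0$ is a finite product of copies
of $\cO$ and every $B_{\gamma}$ is a finitely generated free
$\cO$-module. For a commutative $\cO$-algebra $S$, we write
$B_S = B \otimes_{\cO} S$. The Hochschild homology $\HH_*(B_S)$ is taken
over $S$, and is graded by $\Gamma$. Our goal is to compare
$\HH_*(B_K)$ with $\HH_*(B_k)$.

We first list the facts about topological Hochschild homology that we
need. We denote the circle group by $\bT$ and its subgroup of order $n$
by $C_n$. For a spectrum $X$ with an action of a finite group $G$, there
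is a cofibre sequence
\begin{equation}\label{norm}
X_{hG} \to X^{hG} \to X^{tG}
\end{equation}
relating the homotopy orbits, the homotopy fixed points and the Tate
construction. We call $X$ \emph{bounded above} if $\pi_iX=0$ for
$i \gg 0$. Homotopy fixed points preserve this property.

\begin{enumerate}
\item[(T1)] The spectrum $\THH(B)$ has a $\bT$-action and a Frobenius
$$\varphi \colon \THH(B) \to \THH(B)^{tC_p},$$
which is equivariant for the isomorphism $\bT \simeq \bT/C_p$. The
construction is symmetric monoidal (cf.\ \cite[Chapters III and
IV]{Nikolaus}) and Morita invariant (cf.\ \cite{Blumberg}). In
particular $\THH(B)$ is a module over $\THH(\cO)$, and since $B$ is flat
over $\cO$, we have
\begin{align*}
\THH(B_S) & \simeq \THH(B) \otimes_{\THH(\cO)} \THH(S), \\
\HH_*(B_S) & \simeq \pi_* \left( \THH(B) \otimes_{\THH(\cO)} S \right).
\end{align*}

\item[(T2)] The grading gives a $\bT$-equivariant decomposition
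$\THH(B) = \bigoplus_{\gamma} \THH(B)_{\gamma}$. A decreasing
multiplicative filtration $B = F^0 \supseteq F^1 \supseteq \cdots$ by
graded submodules induces equivariant filtrations on the summands, with
quotients $\THH(\gr B)_{\gamma,i}$. The Frobenius is given by compatible
equivariant maps
$$F^i\THH(B)_{\gamma} \to \left( F^{pi}\THH(B)_{p\gamma} \right)^{tC_p}.$$
The induced map on the $i$th quotient, followed by the projection onto
$(\THH(\gr B)_{p\gamma,pi})^{tC_p}$, is the Frobenius of $\gr B$. This
is the graded and filtered form of $\THH$ from \cite[Section 3 and
Appendix A]{Antieau}; we use that construction with two gradings and one
filtration at a time.

\item[(T3)] Suppose that an $S$-algebra is the linearization of a
pointed category $\Pi$ with finitely many objects, and let $Z$ be the
realization of the pointed cyclic nerve of $\Pi$. Then the topological
Hochschild homology of the algebra is $\THH(S) \otimes Z$. Its Frobenius
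is induced by that of $\THH(S)$ and the diagonal homeomorphism
$Z \to Z^{C_p}$ (cf.\ \cite[Theorem 7.1]{Hesselholt} and \cite[Lemma
IV.3.1]{Nikolaus}, together with Morita invariance).

\item[(T4)] The functor $(-)^{tC_p}$ is exact and vanishes on induced
objects. If $X$ is a bounded below spectrum with a $\bT$-action, then
$X^{tC_p}$ is $p$-complete and depends only on the $p$-completion of
$X$, and for $j \ge 0$ we have
$$X^{tC_{p^{j+1}}} \simeq \left( X^{tC_p} \right)^{h(C_{p^{j+1}}/C_p)}$$
(cf.\ \cite[Lemmas I.2.9, I.3.8 and II.4.1]{Nikolaus}).

\item[(T5)] Write $\THH(-;\Zp)$ for the $p$-completion. The ring $R$ is
perfectoid, so $\pi_*\THH(R;\Zp) = R[u]$ with $u$ in degree two, and the
Frobenius $\THH(R;\Zp) \to \THH(R;\Zp)^{tC_p}$ is the localization at
$u$ (cf.\ \cite[Theorem 6.1 and Proposition 6.2]{Bhatt}). In particular,
its fibre is bounded above.

\item[(T6)] The group $\pi_i\THH(\cO;\Zp)$ equals $\cO$ for $i=0$, and
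is killed by a power of $p$ for each $i>0$ (cf.\ \cite{Lindenstrauss},
\cite{Krause}).
\end{enumerate}

For $\gamma \in \Gamma$, we now put
$$T_{\gamma} = \THH(B_R;\Zp)_{\gamma},$$
by which we mean the $p$-completion of $\THH(B_R)_{\gamma}$. This is a
connective spectrum with a $\bT$-action. By (T2) and (T4), the Frobenius
gives equivariant maps
$\varphi_{\gamma} \colon T_{\gamma} \to (T_{p\gamma})^{tC_p}$. The next
result shows that these are isomorphisms on all high homotopy groups.

\begin{proposition}\label{segal}
For every $\gamma \in \Gamma$, the $\THH(\cO)$-module
$\THH(B)_{\gamma}$ is perfect, and the fibre of $\varphi_{\gamma}$ is
bounded above.
\end{proposition}

\begin{proof}
Write $|\gamma|$ for the sum of the two coordinates of $\gamma$, and put
$\ell(0)=0$ and $\ell(\gamma) = 2|\gamma|-1$ for $\gamma \neq 0$. Define
$F^iB$ to be the sum of the $B_{\gamma}$ with $\ell(\gamma) \ge i$. When
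$\gamma$ and $\gamma'$ are both nonzero, we have
$$\ell(\gamma + \gamma') = \ell(\gamma) + \ell(\gamma') + 1.$$
Hence the filtration is multiplicative, and in $\gr B$ the product of
two homogeneous elements of nonzero degrees is zero. Since
$\ell(\gamma) \le 2|\gamma|$ for all $\gamma$, the spectrum
$F^i\THH(B)_{\gamma}$ vanishes for $i > 2|\gamma|$. Thus the filtration
of each summand is finite.

Let $e_1, \dots, e_n$ be the primitive idempotents of $B_0$, and choose
a basis of each of the free $\cO$-modules $e_aB_{\gamma}e_b$ with
$\gamma \neq 0$. We form a pointed category $\Pi$ with objects
$1, \dots, n$. Its morphisms are the base points, the identities and the
chosen basis elements, and the composite of two basis elements is the
base point. Then $\gr B$ is the linearization of $\Pi$ over $\cO$.

The realization $Z$ of the cyclic nerve of $\Pi$ is a wedge of spaces
$Z_{\gamma,i}$, according to degree and filtration. A nondegenerate
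$q$-simplex of $Z_{\gamma,i}$ is a cycle $(f_0, \dots, f_q)$ of
morphisms of total degree $\gamma$, in which $f_1, \dots, f_q$ are basis
elements. There are only finitely many such cycles, so $Z_{\gamma,i}$ is
a finite complex. By (T2) and (T3), the module $\THH(B)_{\gamma}$ has a
finite filtration with quotients $\THH(\cO) \otimes Z_{\gamma,i}$. It is
therefore perfect.

For the second statement, put $T = \THH(R;\Zp)$. The spectrum
$T_{\gamma}$ has a finite filtration with quotients
$T \otimes Z_{\gamma,i}$. After $p$-fold edgewise subdivision, each
$Z_{p\gamma,j}$ is a finite $C_p$-complex. Its fixed simplices are the
cycles obtained by repeating a cycle $p$ times. Thus the fixed point
space is $Z_{\gamma,i}$ if $j=pi$, and a point if $p$ does not divide
$j$. The quotient by the fixed points is built from finitely many free
cells, so (T4) gives
$$(T \otimes Z_{p\gamma,j})^{tC_p} \simeq \left\{
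\begin{array}{ll}
T^{tC_p} \otimes Z_{\gamma,i} & \text{when } j=pi \\
0 & \text{when } p \nmid j.
\end{array} \right.$$
Consequently, the projection
$$\left( F^{pi}T_{p\gamma}/F^{pi+p}T_{p\gamma} \right)^{tC_p} \to
(T \otimes Z_{p\gamma,pi})^{tC_p}$$
is an equivalence. By (T2) and (T3), the map induced by
$\varphi_{\gamma}$ on the $i$th quotient is then
$$\varphi \otimes 1 \colon T \otimes Z_{\gamma,i} \to
T^{tC_p} \otimes Z_{\gamma,i}.$$
Its fibre is bounded above by (T5), because $Z_{\gamma,i}$ is finite.
For $i > 2|\gamma|$, both $F^iT_{\gamma}$ and $F^{pi}T_{p\gamma}$
vanish. The result follows by descending induction on $i$.
\end{proof}

We use this to carry a homology class in characteristic zero to
infinitely many internal degrees in characteristic $p$.

\begin{theorem}\label{propagation}
If $\HH_*(B_K)_{\gamma}$ is nonzero, then $\HH_*(B_k)_{p^r\gamma}$ is
nonzero for every $r \ge 0$.
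\end{theorem}

\begin{proof}
Since $\THH(B)_{\delta}$ is perfect over $\THH(\cO)$, we have
\begin{equation}\label{basechange}
T_{\delta} \simeq \THH(B)_{\delta} \otimes_{\THH(\cO)} \THH(R;\Zp)
\end{equation}
for all $\delta \in \Gamma$.

We first show that $T_{\gamma}[1/p]$ is not bounded above. By (T6), the
ring spectrum $\THH(\cO;\Zp)[1/p]$ is the discrete ring $K$. The map
$\THH(\cO) \to \THH(R;\Zp)[1/p]$ factors through it, and so (T1), (T5)
and (\ref{basechange}) give
\begin{equation}\label{rational}
\pi_* T_{\gamma}[1/p] \simeq \HH_*(B_K)_{\gamma} \otimes_K L[u].
\end{equation}
By assumption, this is nonzero in arbitrarily high degrees.

Now suppose that $\HH_*(B_k)_{p^r\gamma}=0$ for some $r$. If the perfect
module $\THH(B)_{p^r\gamma}$ were nonzero, then its lowest nonzero
homotopy group would be a finitely generated $\cO$-module. The reduction
of this module modulo the maximal ideal is the homotopy group of
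$\THH(B)_{p^r\gamma} \otimes_{\THH(\cO)} k$ in the same degree, and this
contradicts Nakayama's lemma. Hence $\THH(B)_{p^r\gamma}=0$, and
$T_{p^r\gamma}=0$ by (\ref{basechange}).

For $0 \le j \le r$, define
$$Y_j = (T_{p^j\gamma})^{hC_{p^j}} \quad \text{and} \quad
Q_j = (T_{p^j\gamma})^{tC_{p^j}}.$$
We prove by descending induction on $j$ that $Y_j[1/p]$ is bounded
above. This holds for $j=r$, since $Y_r=0$. Let $j<r$, and assume that
$Y_{j+1}[1/p]$ is bounded above.

Put $X = T_{p^{j+1}\gamma}$ and $G = C_{p^{j+1}}$. After inverting $p$,
the homotopy groups of $X_{hG}$ are the coinvariants of $G$ in
$\pi_*X[1/p]$. On these groups the composite
$X_{hG} \to X^{hG} \to X$ induces the map $\sum_{g \in G} g$, which is
injective on coinvariants because $|G|$ is invertible. The long exact
sequence of (\ref{norm}) therefore shows that
$$\pi_*Y_{j+1}[1/p] \to \pi_*Q_{j+1}[1/p]$$
is surjective. Hence $Q_{j+1}[1/p]$ is bounded above.

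Next, take homotopy fixed points of $\varphi_{p^j\gamma}$ for the group
$C_{p^j} \simeq G/C_p$. By (T4) we obtain a map $Y_j \to Q_{j+1}$, and
by Proposition \ref{segal} its fibre is bounded above. It follows that
$Y_j[1/p]$ is bounded above, and the induction is complete.

Since $Y_0 = T_{\gamma}$, we have contradicted (\ref{rational}).
\end{proof}

\section{Hochschild cohomology}\label{cohomology}

We now apply Theorem \ref{propagation} to finite dimensional algebras.
Let $k$ be a perfect field of characteristic $p$. By a \emph{graded
algebra} over a field or a discrete valuation ring, we mean an algebra
$$A = A_0 \oplus A_1 \oplus \cdots \oplus A_N$$
which is finitely generated and free as a module, and in which $A_0$ is
a finite product of copies of the ground ring. We take $A_N \neq 0$, and
do not require $A$ to be generated in degrees zero and one. Every finite
dimensional nonnegatively graded $k$-algebra with semisimple degree zero
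part takes this form after a finite field extension and a Morita
equivalence. Neither operation changes the dimensions of the Hochschild
cohomology groups.

We say that a graded $k$-algebra $A$ \emph{lifts to characteristic zero}
if there exist a complete discrete valuation ring $\cO$ of
characteristic zero, with perfect residue field $k' \supseteq k$, and a
graded $\cO$-algebra $\Lambda$, such that
$\Lambda \otimes_{\cO} k' \simeq A \otimes_k k'$ as graded algebras.

Denote $\Hom_k(-,k)$ by $D$, and for a graded module $X$ define the
shift $X(c)$ by $X(c)_i = X_{i+c}$. The bimodule $DA$ is graded, and
lives in degrees $-N, \dots, 0$. Applying $D$ to the Hochschild complex
with coefficients in $DA$ gives the Hochschild cochain complex of $A$,
so that
\begin{equation}\label{duality}
\dim_k \HH^n(A) = \dim_k \HH_n(A,DA)
\end{equation}
(cf.\ \cite[Section 3]{BerghErdmann}). If $A$ is selfinjective, then it
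is Frobenius since it is basic, and $DA$ is the bimodule $A$ twisted on
one side by a Nakayama automorphism $\nu$. By the \emph{order} of $\nu$
we mean its order modulo inner automorphisms. This is the least
$m \ge 1$ for which the tensor power $(DA)^{\otimes m}$ over $A$ is
isomorphic to $A$ as a bimodule. The following lemma takes the grading
into account.

\begin{lemma}\label{shift}
Let $A$ be an indecomposable nonsemisimple graded selfinjective
$k$-algebra, whose Nakayama automorphism has finite order $m$. Then
$(DA)^{\otimes m} \simeq A(c)$ as graded bimodules, for an integer $c$
with $m \le c \le mN$.
\end{lemma}

\begin{proof}
Let $f \colon A \to (DA)^{\otimes m}$ be a bimodule isomorphism, and
write it as a sum of homogeneous bimodule maps $f_i$. Then
$1 = \sum_i f^{-1}f_i$ in the endomorphism ring of the bimodule $A$.
This ring is the center of $A$, which is local. Hence some $f_i$ is an
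isomorphism, and this gives the integer $c$.

For a primitive idempotent $e \in A_0$, the left module
$DA \otimes_A Ae = D(eA)$ is indecomposable, projective and injective.
It lives in degrees $-N, \dots, 0$, and its degree zero part is its
socle. It is not simple, since a simple projective injective module
would split off a semisimple block. It is therefore generated in a
degree between $-N$ and $-1$. Thus $DA \otimes_A -$ takes every
indecomposable graded projective module to another one, and lowers the
degree of the generator by at least $1$ and at most $N$. Applying the
functor $m$ times gives the bounds on $c$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be a nonsemisimple graded selfinjective algebra over a perfect
field $k$ of characteristic $p$. Suppose that $A$ lifts to
characteristic zero, and that its Nakayama automorphism has finite order
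$m$ prime to $p$. Then for every $r \ge 1$ with $p^r \equiv 1 \pmod m$,
there is an integer $n$ such that
$$\frac{p^r-1}{N} \le n \le Np^r \quad \text{and} \quad \HH^n(A) \neq 0.$$
In particular, infinitely many of the Hochschild cohomology groups of
$A$ are nonzero.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a lift of $A$ over $\cO$. After extending scalars, we
may assume that $k$ is the residue field of $\cO$. We may also assume
that $A$ is indecomposable. For a block of $A$ is cut out by a central
idempotent $e \in A_0$, and the lift of $e$ to $\Lambda_0$ is central,
since $e\Lambda(1-e)$ and $(1-e)\Lambda e$ vanish modulo the maximal
ideal of $\cO$. Hence every block lifts. Its Nakayama automorphism has
order dividing $m$, and its top degree is at most $N$, so the statement
for a nonsemisimple block implies the statement for $A$.

Consider the graded $\Lambda$-bimodule $M = \Hom_{\cO}(\Lambda,\cO)$. It
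is free over $\cO$, and its reduction $DA$ is projective over $A$ on
either side. Therefore $M$ is projective over $\Lambda$ on either side,
and all its tensor powers over $\Lambda$ are finitely generated free
$\cO$-modules. Let
$$B = \Lambda \oplus M \oplus (M \otimes_{\Lambda} M) \oplus \cdots$$
be the tensor algebra, and give an element of degree $w$ in
$M^{\otimes i}$ the bidegree $(w+iN,i)$. Since $M$ lives in degrees at
least $-N$, this is a grading by $\mathbb{N}^2$, and
$B_{(0,0)} = \Lambda_0$. Thus $B$ is an algebra of the kind considered
in Section \ref{frobenius}.

The component of $B$ of bidegree $(N,1)$ is
$M_0 = \Hom_{\cO}(\Lambda_0,\cO)$, and evaluation at $1$ is a nonzero
linear form on it. The commutators of this bidegree are spanned by
elements $af-fa$, with $a \in \Lambda$ and $f \in M$ homogeneous. The
form vanishes on these, because $(af)(1) = f(a) = (fa)(1)$. Hence
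$\HH_0(B_K)_{(N,1)}$ is nonzero, and Theorem \ref{propagation} gives
\begin{equation}\label{nonzero}
\HH_*(B_k)_{(p^rN,p^r)} \neq 0
\end{equation}
for every $r \ge 0$.

We translate this into a statement about $A$. Put $E = B_k$, the tensor
algebra of $DA$ over $A$. There is an exact sequence
$$0 \to E \otimes_A DA \otimes_A E \to E \otimes_A E \to E \to 0$$
of bigraded $E$-bimodules, in which the first map sends
$x \otimes f \otimes y$ to $xf \otimes y - x \otimes fy$. The algebra
$E$ is projective over $A$ on either side, so for an $A$-bimodule $X$ we
have
$$\HH_*(E, E \otimes_A X \otimes_A E) \simeq \Tor^{A^{\e}}_*(E,X)
\simeq \HH_*(A, X \otimes_A E),$$
where $A^{\e}$ is the enveloping algebra. In bidegree $(iN,i)$ with
$i \ge 1$, we therefore obtain a long exact sequence
$$\cdots \to \HH_n(A,(DA)^{\otimes i})_0 \to \HH_n(E)_{(iN,i)} \to
\HH_{n-1}(A,(DA)^{\otimes i})_0 \to \cdots$$
Here the subscript zero refers to the internal grading coming from $A$
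and $DA$. Together with (\ref{nonzero}), this shows that
$$\HH_*(A,(DA)^{\otimes p^r})_0 \neq 0$$
for every $r \ge 0$.

Now let $p^r = 1+sm$, and let $c$ be as in Lemma \ref{shift}. Then
$(DA)^{\otimes p^r} \simeq (DA)(sc)$, and so
$\HH_n(A,DA)_{sc} \neq 0$ for some $n$. By (\ref{duality}), the group
$\HH^n(A)$ is nonzero.

It remains to locate $n$. Let $J = A_1 \oplus \cdots \oplus A_N$. Since
$A_0$ is separable, $\HH_*(A,DA)$ is the homology of the normalized
Hochschild complex relative to $A_0$. The $n$th term of this complex is
$DA \otimes_{A_0^{\e}} J^{\otimes_{A_0} n}$, which lives in internal
degrees between $n-N$ and $nN$. Thus $sc/N \le n \le sc+N$. As
$p^r-1 \le sc \le N(p^r-1)$, the stated bounds follow. Finally, there
are infinitely many $r$ with $p^r \equiv 1 \pmod m$, because $p$ does
not divide $m$.
\end{proof}

The lifting hypothesis is satisfied by large classes of algebras. We say
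that a graded algebra has a \emph{monomial multiplication table} if it
has a homogeneous basis with the following properties: it contains the
primitive idempotents $e_a$ of $A_0$, each of its elements lies in some
$e_aAe_b$, and the product of any two of its elements is a scalar
multiple of a single basis element. Quantum complete intersections are
examples.

\begin{proposition}\label{lifts}
For every $d$ there is a finite set $\Sigma_d$ of primes, such that a
graded $k$-algebra $A$ of dimension $d$ lifts to characteristic zero in
each of the following cases:
\begin{enumerate}
\item[(i)] $A$ has a monomial multiplication table,
\item[(ii)] the part of $\HH^3(A)$ of internal degree zero vanishes,
\item[(iii)] $p \notin \Sigma_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be the ring of Witt vectors of $k$. In case (i), replace each
structure constant by its Teichm\"uller representative in $W$.
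Associativity in $A$ amounts to equations of the form
$c_1c_2 = c_3c_4$ and $c_1c_2=0$ among the structure constants. These
are preserved, since the Teichm\"uller map is multiplicative and sends
zero to zero. The sum of the $e_a$ is still an identity element.

In case (ii), suppose that we have a graded associative multiplication
on a free $W/p^i$-module, lifting that of $A$. Choose any graded
bilinear lift of it to $W/p^{i+1}$. The associator of this lift is $p^i$
times a Hochschild $3$-cocycle of $A$ of degree zero. By assumption the
cocycle is a coboundary, so the lift can be corrected to an associative
one. In the limit we obtain a graded associative $W$-algebra $\Lambda$.
Lift the identity of $A$ to an idempotent of $\Lambda_0$. Left and right
multiplication by this idempotent are idempotent operators congruent to
the identity modulo $p$, and hence are the identity. Lifting the
primitive idempotents shows that $\Lambda_0$ is a product of copies of
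$W$.

For (iii), fix degrees $w_1, \dots, w_d \ge 0$ for the elements of a
basis. Consider the graded multiplication tables for which the basis
elements of degree zero are orthogonal idempotents whose sum is the
identity. They form an affine scheme $X$ of finite type over
$\mathbb{Z}$. This scheme depends only on which $w_i$ are zero, and on
which equations $w_i+w_j=w_l$ hold. Hence only finitely many schemes
occur for a given $d$. By generic flatness, there is a finite set
$\Sigma_d$ of primes such that all of them become flat over the
integers with these primes inverted.

Let $p \notin \Sigma_d$, and assume, as we may, that $k$ is
algebraically closed. Let $S$ be the completed local ring of $X_W$ at
the closed point given by $A$. Then $p$ is not a zero divisor in $S$, so
it is part of a system of parameters $p, t_1, \dots, t_s$. Choose a
prime ideal $\mathfrak{q}$ containing $t_1, \dots, t_s$, such that
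$S/\mathfrak{q}$ has dimension one. This prime does not contain $p$, and
$S/\mathfrak{q}$ is finite over $W$. The normalization of
$S/\mathfrak{q}$ is a complete discrete valuation ring $\cO$ of
characteristic zero with residue field $k$. The map $S \to \cO$ defines
a lift of $A$.
\end{proof}

Call an automorphism \emph{semisimple} if it is diagonalizable over the
algebraic closure of the ground field. Over a finite field of
characteristic $p$, such an automorphism has finite order prime to $p$.
We therefore obtain the following answer to Happel's question.

\begin{corollary}\label{finite}
Let $A$ be a graded selfinjective algebra over a finite field, with a
semisimple Nakayama automorphism. Suppose that $A$ lifts to
characteristic zero, for instance that one of the conditions of
Proposition \ref{lifts} holds. Then $\HH^n(A)=0$ for $n \gg 0$ if and
only if $A$ is semisimple.
\end{corollary}

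The assumption of finite order cannot be left out of Theorem
\ref{main}. The algebra
$$k \langle X,Y \rangle / (X^a, XY-qYX, Y^b),$$
with $a,b \ge 2$ and $q \neq 0$, has a monomial multiplication table and
a semisimple Nakayama automorphism. When $q$ is not a root of unity, its
Hochschild cohomology vanishes above degree two (cf.\
\cite{BerghErdmann}). Our last result shows that a counterexample of
this kind over a number field is destroyed by reduction modulo almost
every prime.

\begin{corollary}\label{number}
Let $A$ be a nonsemisimple graded selfinjective algebra over a number
field $F$, with a semisimple Nakayama automorphism. Then there is a
graded form $\Lambda$ of $A$, over a ring $S$ obtained from the integers
of $F$ by inverting one nonzero element, such that
$\HH^*(\Lambda/\mathfrak{p}\Lambda)$ is infinite dimensional for every
maximal ideal $\mathfrak{p}$ of $S$.
\end{corollary}

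\begin{proof}
Choose a homogeneous basis of $A$ containing the primitive idempotents
of $A_0$, and a Frobenius form whose Nakayama automorphism $\nu$ is
semisimple. Choose $S$ so large that it contains the structure
constants, the values of the form on the basis, and the entries of the
matrix of $\nu$. We may also assume that the determinant of the
associated bilinear form and the discriminant of the minimal polynomial
of $\nu$ are units in $S$. Let $\Lambda$ be the $S$-span of the basis.
Then $\Lambda/\mathfrak{p}\Lambda$ is a nonsemisimple graded Frobenius
algebra over a finite field. Its Nakayama automorphism is the reduction
of $\nu$, which satisfies a separable polynomial and is therefore
semisimple. The completion of $\Lambda$ at $\mathfrak{p}$ is a lift to
characteristic zero, and so Corollary \ref{finite} applies.
\end{proof}

\end{document}
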